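# Solving Black-Box Games in Time Polynomial in the Size of Their Certificates

Claude

*Autonomous unpublished manuscript*

## Abstract

A certificate proves that a profile is an approximate Nash equilibrium of a black-box game by exhibiting only part of the game tree. Small certificates often exist, but finding one can take time exponential in its size. We show how to get around this barrier in two-player zero-sum games of imperfect information, even infinite ones. First, the *value* of a game can always be estimated in time polynomial in the size $N$ of its smallest certificate. A short self-play algorithm does so with $\tilde O(N^2/\varepsilon^2)$ playthroughs, which is optimal up to logarithmic factors. Second, if a game still has small certificates after actions are deleted, then a certificate can be *found* in polynomial time. Thus, in any class of games closed under deleting actions, small approximate certificates exist if and only if they can be found efficiently. When nature can only be sampled, we obtain strategies with high-confidence exploitability bounds under the same hypothesis. None of our bounds depends on the number of nodes or information sets of the game.

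## 1 Introduction

Many games are available only through a simulator and are far too large to traverse. Zhang and Sandholm [17] showed that one can still prove that a strategy is hard to exploit. Their *certificate* is a top portion of the game tree, with payoff bounds at its leaves, on which the strategy can be checked. In their experiments, even infinite games had finite certificates.

One would like the cost of solving a game to be governed by the size of its smallest certificate. Zhang and Sandholm raised this goal and proved two obstacles to it. Approximating the smallest certificate is NP-hard, and black-box game solving can take time exponential in its size [17, Theorems 6.5 and 6.6]. They asked for algorithms with stronger optimality guarantees, for a way to combine exploration with sampling, and for a way to build a small certificate for a given strategy.

Later work has not given a polynomial bound in terms of the smallest certificate. The guarantee in [18] depends on the tree that the algorithm happens to explore. The sample complexity of self-play is now well understood [10, 2, 5, 19], but it grows with the number of information sets of the whole game. Query bounds in terms of the support of an equilibrium are known for normal-form games [12].

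The closest precedent for our work is the theorem that decision-tree complexity is at most the product of the 0- and 1-certificate complexities [4, 7, 16]. Its proof rests on the fact that a proof and a disproof must intersect, as do conspiracy-number and proof-number search [13, 1] in perfect-information games. With known nature probabilities, that argument can be adapted to find the value of a game from quadratically many expansions. However, it searches over hypothetical certificates, which takes exponential time, and it does not produce a safe strategy.

We prove the following for two-player zero-sum games with perfect recall.

1. **The value is always easy** (Theorem 3.2). Suppose some $\varepsilon$-certificate has $C$ sequences, and a pure strategy reaches at most $D\le C$ of its information sets. Then $\tilde O(DC/\varepsilon^2)$ playthroughs give the value to within $O(\varepsilon)$.
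2. **Certificates can be found when they exist hereditarily** (Theorem 4.5). Suppose the game, and every game obtained by deleting actions of one player, has an $\varepsilon$-certificate with $N$ nodes. Then an $8\varepsilon$-certificate can be found in time polynomial in $N$, $1/\varepsilon$ and the branching factor. Theorem 4.8 extends this to sampled nature.
3. **The quadratic cost is necessary** (Theorem 5.1). The bound in (1) is tight up to logarithmic factors, even on games that satisfy the hypothesis of (2).

The estimate in (1) comes without a proof of its own correctness, and the hypothesis in (2) cannot simply be dropped. Both limitations are forced by the lower bound of [17].

## 2 Preliminaries

A *game* $G$ is a two-player zero-sum extensive-form game with perfect recall. Player 1 (P1) maximizes a payoff $u\in[0,1]$, and player 2 (P2) minimizes it. Every node has finitely many children, and every decision node has at most $b$. The tree may be infinite, with a measurable payoff on infinite plays. We write $u^*=\sup_x\inf_y u(x,y)$.

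A *sequence* $Ia$ is an information set (*infoset*) $I$ together with an action $a$. Let $s_i(h)$ be the last sequence of player $i$ on the path to node $h$, or $\emptyset$ if there is none. We use the sequence form [9], so $x(s)$ is the product of P1's probabilities along $s$. We write $x(h)=x(s_1(h))$, and $x(I)$ for the common value of $x(h)$ on a P1 infoset $I$. The same notation applies to a P2 strategy $y$. Nature's probability of reaching $h$ is $c(h)$. By perfect recall, for every P1 infoset $I$,
$$\sum_{h\in I}c(h)y(h)\le 1, \tag{1}$$
and likewise with the players exchanged.

We use the black box of [17]. At a node $h$, it returns the player to act, the infoset, the actions, and bounds $\alpha(h)\le\beta(h)$ on the payoff of every play through $h$. The bounds are exact at terminal nodes. By taking running maxima and minima, we assume that the intervals $[\alpha(h),\beta(h)]\subseteq[0,1]$ are nested along every path. At a nature node, the black box returns a sample. We say that nature is *known* if it returns the whole distribution, and we then let $b$ bound nature's branching too. A *playthrough* follows one path down from the root.

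**Definition 2.1.** A *trunk* $S$ is a finite subtree that contains the root, in which each node has all of its children or none. We write $\alpha_S(x,y)$ and $\beta_S(x,y)$ for the expectations of $\alpha$ and $\beta$ at the leaf of $S$ reached under $(x,y)$. These define two zero-sum games, with values $\alpha_S^*\le u^*\le\beta_S^*$.

**Definition 2.2** ([17]). An *$\varepsilon$-certificate* is a trunk $S$ and a profile $(x,y)$ with
$$\max_{x'}\beta_S(x',y)-\min_{y'}\alpha_S(x,y')\le\varepsilon .$$

Such a profile is an $\varepsilon$-equilibrium of $G$. The best profile for a given $S$ is the *pessimistic equilibrium*, in which $x$ is optimal for $\alpha_S$ and $y$ is optimal for $\beta_S$. Its gap is $\beta_S^*-\alpha_S^*$.

The *infosets of $S$* are those that contain an internal node of $S$. They may also contain nodes outside $S$. We measure a trunk in three ways:

1. $|S|$ is its number of nodes.
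2. $C(S)$ is the number of sequences at infosets of $S$, over both players.
3. $D(S)$ is the largest number of infosets of $S$ that belong to one player and have $x(I)=1$ (or $y(I)=1$) under one pure strategy of that player.

Thus $D(S)\le C(S)<|S|$, and $S$ has depth less than $|S|$.

Running times count arithmetic operations and polynomial-size linear programs. Logarithms are natural unless marked otherwise. The notation $\tilde O$ hides logarithms of all parameters, including $b$, the depth of the trunk, and the inverse failure probability.

## 3 The value of a game can be found quickly

In the hard instance of [17], P1 wins only by spelling out a secret string. The secret is a short certificate, and it is hard to find. However, one need not find it to learn who wins. Given that the game has a short certificate, it is enough to see that P2 has no short proof of a win.

### 3.1 An algorithm: leaky self-play

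Our algorithm gives each player the benefit of the doubt on lines that she rarely plays. Each player starts an episode with one unit of probability mass, and each of her moves leaks $\eta$ of it. Leaked mass ends the episode with the bound that she prefers. Write $o_1(h)=\beta(h)$ and $o_2(h)=\alpha(h)$.

**Algorithm 3.1** (Leaky self-play, with parameters $\eta\in(0,1)$, $T$ and $H$).

Every sequence starts with weight $w(Ia)=1$. Only changed weights are stored. For $t=1,\dots,T$:

1. Let $p_t(a|I)\propto w(Ia)$, and call the resulting profile $(x_t,y_t)$. Start at the root with $\rho_1=\rho_2=1$.
2. While the current node $h$ is nonterminal and has depth less than $H$:
   - If nature acts, sample an action and move on.
   - If player $i$ acts at infoset $I$, sample $a\sim p_t(\cdot|I)$, set $q=\rho_i\,p_t(a|I)$, and record $(i,h,Ia,q)$. With probability $\min\{1,\eta/q\}$, *leak*: end the episode with $u_t=o_i(h)$. Otherwise, set $\rho_i=q-\eta$ and move to $ha$.
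3. If nobody leaked, set $u_t=\alpha(h)$ at the final node $h$.
4. For each record $(i,h,Ia,q)$, multiply $w(Ia)$ by $1-\dfrac{\eta\,|o_i(h)-u_t|}{2q}$.

Output $\hat v=\frac1T\sum_t u_t$ and the sequence-form averages $\bar x=\frac1T\sum_t x_t$ and $\bar y=\frac1T\sum_t y_t$.

Each multiplier lies in $[1/2,1]$, because a move that did not leak has $q>\eta$. An episode takes time $O(bH)$, and $\bar x,\bar y$ can be evaluated from the list of updates.

Leaking is related to implicit exploration in bandits [8, 14, 10], and the analysis splits regret over infosets as in counterfactual regret minimization [20]. The difference is that the bias is realized as an actual outcome, which is shared by both players and respects the payoff bounds.

### 3.2 Competing with every trunk at once

Proofs are in the appendix.

**Theorem 3.2.** *Let $\delta\in(0,1)$ and $L=\log(22b^2TH/\delta)$. In any game, with probability at least $1-\delta$, every trunk $S$ of depth at most $H$ satisfies*
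$$\max_x\alpha_S(x,\bar y)\le\hat v+e(S)\qquad\text{and}\qquad\min_y\beta_S(\bar x,y)\ge\hat v-e(S),$$
*where*
$$e(S)=\eta\,C(S)+\frac{2L\,D(S)}{\eta T}+\sqrt{\frac LT}.$$
*In particular, $\alpha_S^*-e(S)\le\hat v\le\beta_S^*+e(S)$.*

Intuitively, leaks inside $S$ cost at most $\eta$ per sequence. Leaks outside $S$ cost nothing, since they stay within the bounds at the leaves of $S$. The theorem also says that no small trunk can prove $(\bar x,\bar y)$ to be exploitable. We use this in Section 4.

Taking $\eta=\varepsilon/(3C)$ and $T\ge18DCL/\varepsilon^2$ makes each term of $e(S)$ at most $\varepsilon/3$, which gives the following.

**Corollary 3.3.** *Given $C,D,H\ge1$, Algorithm 3.1 uses $\tilde O(DC/\varepsilon^2)$ playthroughs and achieves $e(S)\le\varepsilon$ for all trunks with $C(S)\le C$, $D(S)\le D$ and depth at most $H$. If one of these trunks carries an $\varepsilon$-certificate, then $|\hat v-u^*|\le2\varepsilon$ with probability at least $1-\delta$.*

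If $C$ and $D$ are unknown, the choice $\eta=T^{-1/2}$ gives $e(S)=\tilde O(C(S)/\sqrt T)$ for all $S$ of depth at most $H$. In a normal-form game, $D=1$, and the corollary matches the rate of Grigoriadis and Khachiyan [6] up to logarithmic factors.

### 3.3 Handling unbounded payoffs

Suppose that payoffs are unbounded and that bounds may be infinite. Clip all payoffs and bounds to $[-B,B]$, rescale, and run Algorithm 3.1. If every leaf of $S$ has $\alpha\le B$ and $\beta\ge-B$, then clipping can only raise $\alpha$ and lower $\beta$ at those leaves. Hence Theorem 3.2 holds for $S$ in the original game, with error $2B\,e(S)$. In particular, only the finite numbers that appear in the certificate need to be bounded.

## 4 Can small certificates be found?

The secret-string game has a special feature. If P1 is forbidden to play the first letter of the secret, then she loses, but every proof of this is exponentially large. We show that features of this kind are the only obstacle to finding approximate certificates.

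### 4.1 Decisive games

A *restriction* $R$ for a player specifies a nonempty set of allowed actions at each of her infosets. The restricted game $G|R$ keeps the bounds of $G$. For a trunk $S$ of $G$, let $\alpha^*_{S|R}$ and $\beta^*_{S|R}$ be the values of $\alpha_S$ and $\beta_S$ when that player must obey $R$.

**Definition 4.1.** A game is *$(N,\varepsilon)$-decisive* if:

1. it has an $\varepsilon$-certificate with at most $N$ nodes;
2. for every P1 restriction $R$, some trunk with $|S|\le N$ has $\alpha^*_{S|R}\ge u^*-3\varepsilon$ or $\beta^*_{S|R}<u^*-2\varepsilon$; and
3. for every P2 restriction $R$, some trunk with $|S|\le N$ has $\beta^*_{S|R}\le u^*+3\varepsilon$ or $\alpha^*_{S|R}>u^*+2\varepsilon$.

That is, every restriction has a short proof that it is nearly harmless, or a short proof that it is harmful. The trunk may depend on $R$.

**Proposition 4.2.**

1. *If $G$ and all of its one-player restrictions have $\varepsilon$-certificates with at most $N$ nodes, then $G$ is $(bN,\varepsilon)$-decisive.*
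2. *Suppose $S$ carries a $0$-certificate, P1 has a unique optimal sequence-form strategy in $\beta_S$, and P2 has a unique one in $\alpha_S$. Then $G$ is $(|S|,\varepsilon)$-decisive for all sufficiently small $\varepsilon>0$.*

### 4.2 An algorithm for finding certificates

In this subsection and the next, nature is known. We first make the output of self-play sparse, using systematic sampling [11].

**Lemma 4.3** (Rounding). *For every strategy $\bar x$ and integer $K\ge1$, there is a strategy $\hat x$ such that every $\hat x(s)$ is a multiple of $1/K$, and $|\beta_S(\hat x,y)-\beta_S(\bar x,y)|\le C(S)/K$ for all $S$ and $y$. The number $\hat x(s)$ can be computed from the values of $\bar x$ at the infosets along $s$.*

**Algorithm 4.4** (Finding a certificate, with parameters $N$, $\varepsilon$ and $\delta$).

1. Run Algorithm 3.1 as in Corollary 3.3, with $C=D=H=N$, accuracy $\varepsilon/4$ and failure probability $\delta/3$.
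2. Round $\bar x,\bar y$ to $\hat x,\hat y$ with $K=\lceil2N/\varepsilon\rceil$.
3. Let $S$ consist of the root. Repeat $M=\lceil8K(N+\log(3/\delta))/\varepsilon\rceil$ times:
   - Find an optimal P2 strategy $y$ in $\alpha_S$. Sample a leaf of $S$ under $(\hat x,y)$, and expand it if it is nonterminal.
   - Find an optimal P1 strategy $x$ in $\beta_S$. Sample a leaf of $S$ under $(x,\hat y)$, and expand it if it is nonterminal.
4. Output $S$ and its pessimistic equilibrium.

The algorithm of [17] plays the two optimistic strategies against each other. Here each of them plays against the rounded self-play strategy instead. No small trunk shows that the support of $\hat x$ is a harmful restriction. By decisiveness, this support must therefore contain a strategy with a short proof of safety, and $\hat x$ follows each line of that strategy with probability at least $1/K$.

**Theorem 4.5.** *If $G$ is $(N,\varepsilon)$-decisive, then Algorithm 4.4 outputs an $8\varepsilon$-certificate with probability at least $1-\delta$. It uses $\tilde O(N^2/\varepsilon^2)$ playthroughs, expansions and linear programs, and runs in time $\operatorname{poly}(N,b,1/\varepsilon,\log(1/\delta))$.*

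The gap of the output is computed exactly, so it is valid in every game. In particular, $N$ need not be known: one can double it until the gap is at most $8\varepsilon$.

**Corollary 4.6** (Existence is equivalent to efficient search). *For each $n$, let $\mathcal G_n$ be a class of games with known nature and branching factor $\operatorname{poly}(n)$ that is closed under restrictions. The following are equivalent.*

1. *For every $\varepsilon>0$, every game in $\mathcal G_n$ has an $\varepsilon$-certificate with $\operatorname{poly}(n,1/\varepsilon)$ nodes.*
2. *A randomized black-box algorithm finds an $\varepsilon$-certificate of every game in $\mathcal G_n$ in time $\operatorname{poly}(n,1/\varepsilon)$, with probability at least $2/3$.*

The situation is analogous to discrepancy minimization, where an efficient algorithm competes with the hereditary version of the optimum [3].

### 4.3 Certifying a given strategy

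If the strategy is given, no hypothesis is needed.

**Proposition 4.7.** *Fix a P1 strategy $x$. Starting from the root, repeatedly find a best response $y$ to $x$ in $\alpha_S$, sample a leaf under $(x,y)$, and expand it. For any trunk $S^*$, after $O((|S^*|+\log(1/\delta))/\varepsilon)$ rounds, with probability at least $1-\delta$,*
$$\min_y\alpha_S(x,y)\ge\min_y\alpha_{S^*}(x,y)-\varepsilon.$$

Doing this for both players certifies a given profile with a trunk that is within a factor $O(b/\varepsilon)$ of the smallest, at an additive loss of $2\varepsilon$ in the gap. This is an approximate answer to the third open question of [17].

### 4.4 Handling unknown nature distributions

When nature can only be sampled, a certificate must be statistical, as in [18].

**Theorem 4.8.** *There is an algorithm that, given $N,\varepsilon,\delta$, uses $\tilde O(N^2/\varepsilon^3)$ playthroughs and time $\operatorname{poly}(N,b,1/\varepsilon,\log(1/\delta))$, and outputs a profile $(x,y)$ and numbers $v_-,v_+$. With probability at least $1-\delta$:*

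1. *$u(x,y')\ge v_-$ and $u(x',y)\le v_+$ for all $x',y'$; and*
2. *if $G$ is $(N,\varepsilon)$-decisive, then $v_+-v_-\le8\varepsilon$.*

## 5 Lower bounds

The quadratic cost cannot be avoided. The instances are noisy versions of the two-level AND–OR tree, a standard hard case for game-tree evaluation [15].

**Theorem 5.1.** *Let $d\ge1$ and $m\ge2$ be powers of two with $d\log_2m\le m$, and let $0<\varepsilon\le1/12$. There is a class of perfect-information games, closed under restrictions, with branching factor $2$ and depth $O(\log m)$, such that:*

1. *every game has a $0$-certificate with $|S|=O(m)$ and $D(S)\le d\log_2m$; and*
2. *estimating the value to within $\varepsilon$, with probability $2/3$, requires $\Omega(dm/\varepsilon^2)$ samples of nature.*

*There is also a class without nature nodes that has the other properties and requires $\Omega(dm)$ queries.*

Thus the number of playthroughs in Corollary 3.3 is optimal up to logarithmic factors. Taking $d=\Theta(m/\log m)$ shows that the dependence on $N$ in Theorems 4.5 and 4.8 is optimal in the same sense.

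Finally, optimistic exploration alone does not achieve Theorem 4.5.

**Proposition 5.2.** *For every $n$, there is a game that is $(O(n),\varepsilon)$-decisive for all $\varepsilon<1/8$, on which Algorithm 6.7 of [17] never terminates if its solver returns subgame-perfect equilibria. The variant in [17] that also expands a shallowest leaf makes $2^{\Omega(n)}$ expansions.*

## 6 Conclusions and future research

We showed that the size of the smallest certificate bounds the cost of estimating the value of a zero-sum game, with a tight quadratic dependence. We also showed that approximate certificates can be found in polynomial time whenever they remain small under restrictions. The bounds are most useful when certificates are much smaller than the game, as in infinite games with informative payoff bounds. We have not evaluated the algorithms experimentally.

Several questions remain open.

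1. Can the dependence on $1/\varepsilon$ be made logarithmic when nature is known? Our results do not give exact certificates in polynomial time.
2. Can the factor of $1/\varepsilon$ between Theorems 4.8 and 5.1 be removed?
3. Does Theorem 4.5 extend to unbounded payoffs, as Theorem 3.2 does?

## A Proofs

### A.1 Theorem 3.2

Let $\mathbb E_t$ denote expectation given the episodes before $t$. Put $\rho_t(\emptyset)=1$. If $s$ is the sequence that precedes infoset $I$, put $\rho_t(I)=\rho_t(s)$ and
$$q_t(Ia)=\rho_t(I)\,p_t(a|I),\qquad\rho_t(Ia)=\max\{0,q_t(Ia)-\eta\},\qquad\lambda_t(Ia)=\min\{1,\eta/q_t(Ia)\},$$
with $\lambda_t(Ia)=1$ if $q_t(Ia)=0$. Episode $t$ reaches a node $h$ of depth at most $H$ with probability $c(h)\rho_t(s_1(h))\rho_t(s_2(h))$.

Define $V_t(h)$ by backward induction. It equals $\alpha(h)$ at terminal nodes and at depth $H$. At a nature node, it is the expectation over the children. At a node $h\in I$ of player $i$,
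$$V_t(h)=\sum_ap_t(a|I)\big[\lambda_t(Ia)\,o_i(h)+(1-\lambda_t(Ia))\,V_t(ha)\big].$$
Thus $V_t(h)$ is the expectation of $u_t$ given that $h$ is reached. Since the bounds are nested, $V_t(h)\in[\alpha(h),\beta(h)]$. This is the only property of the depth-$H$ payoff that we use, so the argument is symmetric in the players, and we write it for P1.

Below, sums over $h\in I$ range over nodes of depth less than $H$. For a P1 infoset $I$, define
$$r_t(h)=c(h)\rho_t(s_2(h)),\qquad A_t(Ia)=\sum_{h\in I}r_t(h)\big(V_t(ha)-V_t(h)\big).$$
For P2, exchange the players and reverse the sign. The probability that episode $t$ *visits* $I$, meaning that it samples an action there, is $\pi_t(I)=\rho_t(I)\sum_{h\in I}r_t(h)$.

**Lemma A.1.** *For every $t$ and $Ia$,*
$$\eta A_t(Ia)\le\pi_t(I)\qquad\text{and}\qquad\mathbb E_t\left[\frac{p_t(a|I)}{p_{t+1}(a|I)}\right]\le1-\frac\eta2A_t(Ia).$$

*Proof.* If $\rho_t(I)\le\eta$, then every action at $I$ leaks, so $V_t(h)=\beta(h)$ on $I$ and $A_t(Ia)\le0$. Otherwise, $A_t(Ia)\le\sum_hr_t(h)\le\pi_t(I)/\eta$. This proves the first claim.

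For the second claim, the ratio equals $1$ if $I$ is not visited. Suppose that $I$ is visited at $h$ and that $a'$ is sampled. Put $k=\eta(\beta(h)-u_t)/(2q_t(Ia'))\in[0,1/2]$. Then
$$\frac{p_t(a|I)}{p_{t+1}(a|I)}=\frac{1-p_t(a'|I)k}{1-k\,\mathbf 1[a'=a]}\le1-p_t(a'|I)k+\mathbf 1[a'=a]\frac k{1-k}.$$

We have $p_t(a'|I)k=\eta(\beta(h)-u_t)/(2\rho_t(I))$, and $h$ is reached with probability $\rho_t(I)r_t(h)$. So the subtracted term has expectation
$$\frac\eta2\sum_{h\in I}r_t(h)\big(\beta(h)-V_t(h)\big).$$
This also holds when $\rho_t(I)=0$, since both sides then vanish.

Write $q=q_t(Ia)$. The last term vanishes unless $a$ is sampled and does not leak. At $h$, this happens with probability $r_t(h)\max\{0,q-\eta\}$. In that event, $1-k\ge1-\eta/q$, so
$$\frac k{1-k}\le\frac{\eta(\beta(h)-u_t)}{2(q-\eta)},$$
and the conditional mean of $u_t$ is $V_t(ha)$. So the last term has expectation at most $\frac\eta2\sum_hr_t(h)(\beta(h)-V_t(ha))$. Combining the two expectations proves the claim. ∎

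There may be infinitely many infosets, so the next step needs more than a direct union bound.

**Lemma A.2.** *With probability at least $1-\delta/2$, every sequence of either player satisfies $\sum_{t=1}^TA_t(Ia)\le2L/\eta$.*

*Proof.* Say that $I$ is *activated* in the first episode $\tau\le T$ in which it is visited or $\sum_{t\le\tau}\pi_t(I)\ge1$. By Lemma A.1, an infoset that is never activated has $\frac\eta2\sum_tA_t(Ia)\le\frac12$. An infoset activated at $\tau$ has $\frac\eta2\sum_{t\le\tau}A_t(Ia)\le1$.

Each episode visits at most $H$ infosets, and hence $\sum_I\pi_t(I)\le H$. So at most $2TH$ infosets are activated. List them in order of activation, breaking ties by a fixed order.

Let $I$ be the $j$th on the list, if there is one. Its activation time $\tau$ is a stopping time, and $I$ is determined by the first $\tau$ episodes. At most one weight at $I$ has changed by then, so $p_{\tau+1}(a|I)\ge1/(2b)$. By Lemma A.1 and the inequality $(1-z)e^z\le1$,
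$$Z_t=\frac{\exp\big(\frac\eta2\sum_{t'=\tau+1}^tA_{t'}(Ia)\big)}{p_{t+1}(a|I)}\qquad(t\ge\tau)$$
is a nonnegative supermartingale with $Z_\tau\le2b$. By Markov's inequality, $Z_T\le8b^2TH/\delta$ except with probability $\delta/(4bTH)$.

Take a union bound over $j\le2TH$ and the at most $b$ actions. Since $p_{T+1}\le1$, we obtain $\frac\eta2\sum_tA_t(Ia)\le1+\log(8b^2TH/\delta)\le L$. ∎

**Lemma A.3.** *Let $S$ be a trunk of depth at most $H$. Let $x$ be a pure strategy that plays $a_I$ at $I$, and let $\mathcal I$ be the set of P1 infosets of $S$ with $x(I)=1$. For every $t$,*
$$\alpha_S(x,y_t)\le V_t(\mathrm{root})+\sum_{I\in\mathcal I}A_t(Ia_I)+\eta\,C(S).$$

*Proof.* Consider the following hybrid process. Nature and P2 behave as in episode $t$, including P2's leaks. At every node that belongs to a P1 infoset of $S$, *even a node outside $S$*, P1 follows $x$ and does not leak. The process halts with payoff $V_t(h)$ when the current node $h$ is terminal, has depth $H$, or belongs to any other P1 infoset. Let $\Phi$ be its expected payoff.

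By perfect recall, all P1 infosets that precede an infoset of $S$ are infosets of $S$. So if $I$ is a P1 infoset of $S$, then each $h\in I$ of depth less than $H$ is reached with probability $x(I)r_t(h)$. Steps of nature and P2 preserve $V_t$ in expectation, and a step of P1 at $h\in I$ changes it by $V_t(ha_I)-V_t(h)$. Telescoping gives
$$\Phi=V_t(\mathrm{root})+\sum_{I\in\mathcal I}A_t(Ia_I).$$

Next, couple the process with leak-free play under $(x,y_t)$. Unless P2 leaks at an internal node of $S$, both reach the same leaf $z$ of $S$. The hybrid payoff is then at least $\alpha(z)$, because the bounds are nested. By (1), the probability that P2 leaks at one of her sequences $Ja$ is at most
$$\sum_{h\in J}c(h)x(h)\min\{q_t(Ja),\eta\}\le\eta.$$
There are at most $C(S)$ such sequences in $S$. Hence $\Phi\ge\alpha_S(x,y_t)-\eta\,C(S)$. ∎

We now prove the theorem. We have $\mathbb E_tu_t=V_t(\mathrm{root})$. By the Azuma–Hoeffding inequality, with probability at least $1-\delta/2$,
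$$\Big|\hat v-\frac1T\sum_tV_t(\mathrm{root})\Big|\le\sqrt{\frac{\log(4/\delta)}{2T}}\le\sqrt{\frac LT}.$$
Assume this event and the event of Lemma A.2. Neither depends on $S$.

Average Lemma A.3 over $t$, and use $|\mathcal I|\le D(S)$. This gives $\alpha_S(x,\bar y)\le\hat v+e(S)$ for every pure $x$, and hence for every $x$. The bound for $\bar x$ is symmetric. Finally, $\alpha_S^*\le\max_x\alpha_S(x,\bar y)$ and $\beta_S^*\ge\min_y\beta_S(\bar x,y)$. ∎

### A.2 Proposition 4.2

We treat P1 restrictions. The case of P2 is symmetric.

(1) Take an $\varepsilon$-certificate of $G|R$, and add the deleted actions back as leaves. This gives a trunk $S$ of $G$ with $|S|\le bN$ and $\beta^*_{S|R}-\alpha^*_{S|R}\le\varepsilon$. So if $\beta^*_{S|R}\ge u^*-2\varepsilon$, then $\alpha^*_{S|R}\ge u^*-3\varepsilon$.

(2) We have $\alpha_S^*=\beta_S^*=u^*$. A strategy that is optimal in $\alpha_S$ is therefore optimal in $\beta_S$, so it is the unique such strategy $x^*$. If $\beta^*_{S|R}=u^*$, then $x^*$ obeys $R$ wherever it plays with positive probability, and so $\alpha^*_{S|R}=u^*$. Otherwise, $\beta^*_{S|R}<u^*$. There are only finitely many restrictions on $S$, so it suffices to take $2\varepsilon$ smaller than the smallest positive gap. ∎

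### A.3 Lemma 4.3

Assign to each sequence $s$ a half-open interval $J(s)$ of length $\bar x(s)$, as follows. Let $J(\emptyset)=[0,1)$. At an infoset $I$ preceded by $s$, divide $J(s)$ into consecutive intervals $J(Ia)$, one for each action.

Let $\hat x(s)$ be the fraction of the points $0,1/K,\dots,(K-1)/K$ that lie in $J(s)$. Then $\hat x$ satisfies the sequence-form constraints, and $|\hat x(s)-\bar x(s)|\le1/K$.

The coefficient of $x(s)$ in $\beta_S(x,y)$ is $\sum_zc(z)y(z)\beta(z)$, summed over the leaves with $s_1(z)=s$. It lies in $[0,1]$, because a pure strategy that plays $s$ reaches each such leaf with probability $c(z)y(z)$. At most $C(S)$ nonempty sequences occur, and $\hat x(\emptyset)=\bar x(\emptyset)$. The bound follows. ∎

### A.4 Theorem 4.5

**Lemma A.4.** *Let $G$ be $(N,\varepsilon)$-decisive, and suppose that the event of Theorem 3.2 holds in step 1 of Algorithm 4.4. Then there are a trunk $S^*$ with $|S^*|\le N$ and a strategy $x'$ such that*
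$$\min_y\alpha_{S^*}(x',y)\ge u^*-3\varepsilon\qquad\text{and}\qquad x'(s)\le K\hat x(s)\ \text{ for all }s.$$

*Proof.* Applying Theorem 3.2 to the $\varepsilon$-certificate gives $\hat v\ge u^*-5\varepsilon/4$. Applying it again, together with Lemma 4.3, shows that every trunk with $|S|\le N$ satisfies
$$\min_y\beta_S(\hat x,y)\ge\hat v-\frac\varepsilon4-\frac NK\ge u^*-2\varepsilon.$$

Define a restriction $R$ as follows. If $\hat x(I)>0$, it allows exactly the actions with $\hat x(Ia)>0$. Elsewhere, it allows all actions. Since $\hat x$ obeys $R$, no trunk with $|S|\le N$ has $\beta^*_{S|R}<u^*-2\varepsilon$. By decisiveness, some trunk $S^*$ with $|S^*|\le N$ has $\alpha^*_{S^*|R}\ge u^*-3\varepsilon$.

Let $x'$ obey $R$ and attain this value. By induction along $s$, if $x'(s)>0$ then $\hat x(s)>0$, and so $\hat x(s)\ge1/K$. ∎

**Lemma A.5.** *Suppose that $x'\le K\hat x$ coordinatewise and that $\min_y\alpha_{S^*}(x',y)\ge v$. Let $S$ be any trunk, and let $y$ satisfy $\alpha_S(x',y)<v-\varepsilon$. Then, with probability at least $\varepsilon/K$, the leaf of $S$ reached under $(\hat x,y)$ is an internal node of $S^*$.*

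*Proof.* Extend $y$ arbitrarily to $G$, and consider one play under $(x',y)$. Let $z$ and $z^*$ be the leaves of $S$ and $S^*$ on this play. If $z$ is not internal to $S^*$, then $z^*$ is $z$ or an ancestor of $z$, so $\alpha(z)\ge\alpha(z^*)$. Therefore
$$v-\varepsilon>\alpha_S(x',y)\ge\alpha_{S^*}(x',y)-\Pr[z\text{ is internal to }S^*].$$
So this probability exceeds $\varepsilon$. Under $(\hat x,y)$, the probability of each leaf is at least $1/K$ times its probability under $(x',y)$. ∎

We now prove the theorem. Take $x'$ and $S^*$ from Lemma A.4, and let $v=u^*-3\varepsilon$. Expansions never decrease $\alpha_S^*$.

While $\alpha_S^*<v-\varepsilon$, the strategy $y$ in step 3 satisfies $\alpha_S(x',y)\le\alpha_S^*<v-\varepsilon$. By Lemma A.5, each such round expands a new internal node of $S^*$ with conditional probability at least $\varepsilon/K$. There are fewer than $N$ such nodes. So the probability that $\alpha_S^*<v-\varepsilon$ at the end is at most
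$$\Pr[\mathrm{Bin}(M,\varepsilon/K)<N]\le e^{-M\varepsilon/(8K)}\le\delta/3,$$
by a Chernoff bound.

The same argument applies to P2. With probability at least $1-\delta$, we therefore end with $\alpha_S^*\ge u^*-4\varepsilon$ and $\beta_S^*\le u^*+4\varepsilon$. The trunk never has more than $1+2bM$ nodes, which gives the bound on the running time. ∎

### A.5 Corollary 4.6 and Proposition 4.7

In Corollary 4.6, (2) implies (1) because the algorithm writes down its certificate. Conversely, (1) and Proposition 4.2 make every game in $\mathcal G_n$ $(\operatorname{poly}(n,1/\varepsilon),\varepsilon/8)$-decisive, so Theorem 4.5 applies.

For Proposition 4.7, apply Lemma A.5 with $x'=\hat x=x$, $K=1$ and $v=\min_y\alpha_{S^*}(x,y)$. The quantity $\min_y\alpha_S(x,y)$ never decreases. While it is below $v-\varepsilon$, each round expands a new internal node of $S^*$ with probability at least $\varepsilon$. The same Chernoff bound finishes the proof. ∎

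### A.6 Theorem 4.8

Steps 1 and 2 of Algorithm 4.4 use only samples, so we keep them. We replace step 3 by the following procedure, which produces $x$ and $v_-$. Exchanging the players and replacing $u$ by $1-u$ produces $y$ and $v_+$.

**A sequence-form matrix.** Let $\Delta(h)=\alpha(h)-\alpha(\text{parent of }h)\ge0$, with $\Delta(\mathrm{root})=\alpha(\mathrm{root})$. For a pair of sequences $f=(s_1,s_2)$, let $g(f)$ be the sum of $c(h)\Delta(h)$ over the nodes of depth at most $N$ with $(s_1(h),s_2(h))=f$. Write
$$g(x,y)=\sum_fx(s_1)y(s_2)g(f).$$
This is the expectation of $\alpha$ when play is cut off at depth $N$. Hence $g(x,y)\le u(x,y)$, and $g(f)\in[0,1]$.

If $|S^*|\le N$, then the set $F^*$ of pairs that occur in $S^*$ has size at most $N$. Since $\Delta\ge0$,
$$\sum_{f\in F^*}x(s_1)y(s_2)g(f)\ge\alpha_{S^*}(x,y). \tag{2}$$

**The procedure.** It runs for $M$ rounds, with $M$ chosen below. Put $\gamma=\varepsilon/4$, $\Lambda=\log(6M(N+1)/\delta)$, and $\underline g_0=0$. In round $t$:

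1. Solve the sequence-form game $\underline g_{t-1}$. Let $(x_t,y_t)$ be an equilibrium and $v_t$ its value. Only visited infosets matter, and the strategies are uniform elsewhere.
2. Play $(\hat x,y_t)$ to depth $N$. Let $\xi_t(f)\in[0,1]$ be the sum of $\Delta(h)$ over the visited nodes with pair $f$. Its conditional mean is $\mu_t(f)g(f)$, where $\mu_t(f)=\hat x(s_1)y_t(s_2)$.
3. With $X_t=\sum_{j\le t}\xi_j$ and $n_t=\sum_{j\le t}\mu_j$, set
$$\underline g_t(f)=\frac{\max\{0,(1-\gamma)X_t(f)-2\Lambda/\gamma\}}{n_t(f)},$$
where $0/0=0$.

Output the pair $(x_t,v_t)$ with the largest $v_t$ as $(x,v_-)$.

**Concentration.** For $\xi\in[0,1]$, convexity gives $\mathbb Ee^{\pm\gamma\xi}\le\exp((e^{\pm\gamma}-1)\mathbb E\xi)$. Apply Ville's inequality to the corresponding exponential supermartingales. For a fixed $f$, each of the following holds for all $t$, except with probability $e^{-\Lambda}$:
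$$(1-\gamma)X_t\le g\,n_t+\Lambda/\gamma,\qquad X_t\ge(1-\gamma)g\,n_t-\Lambda/\gamma. \tag{3}$$

**Validity.** At most $M(N+1)$ pairs are ever visited. List them in order of first visit. Apply the first bound in (3) to each, starting just after the round of its first visit. That round adds at most $1\le\Lambda/\gamma$ to $X_t$. Hence $\underline g_t\le g$ everywhere, and $u(x_t,y)\ge g(x_t,y)\ge v_t$ for every $y$.

**Accuracy.** Take $x'$ and $S^*$ from Lemma A.4, and let $v=u^*-3\varepsilon$. These are fixed before the procedure starts. Apply the second bound in (3) to each $f\in F^*$. With $B=3\Lambda/\gamma$, it gives
$$\underline g_t(f)\ge(1-2\gamma)g(f)-\min\{1,B/n_t(f)\}.$$
Since $v_t\ge\underline g_{t-1}(x',y_t)$ and $x'\le K\hat x$, inequality (2) yields
$$v_t\ge v-2\gamma-K\sum_{f\in F^*}\mu_t(f)\min\{1,B/n_{t-1}(f)\}.$$
Because $\mu_t\le1\le B$, each $f$ satisfies
$$\sum_t\mu_t\min\{1,B/n_{t-1}\}\le4B\sum_t\frac{\mu_t}{B+n_t}\le4B\log(1+M).$$
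Averaging over $t$ gives
$$v_-\ge v-\frac\varepsilon2-\frac{4KNB\log(1+M)}M.$$
This is at least $u^*-4\varepsilon$ for a suitable $M=\tilde O(KN/\varepsilon^2)=\tilde O(N^2/\varepsilon^3)$.

For each player, the uses of (3) fail with total probability at most $2M(N+1)e^{-\Lambda}=\delta/3$. Step 1 fails with probability at most $\delta/3$. This completes the proof. ∎

### A.7 Theorem 5.1

P1 chooses one of $d$ rows by $\log_2d$ binary moves. P2 sees the row and chooses one of $m$ columns by $\log_2m$ binary moves. Nature then flips a coin whose mean depends on the row and the column, and the outcome is the payoff. All nonterminal bounds are $[0,1]$. The class consists of these games, with arbitrary means, and everything obtained from them by deleting actions.

To build a $0$-certificate, expand all P1 nodes. In each row, expand the path to a column of smallest mean, including its coin. Then fully expand one row whose smallest mean is largest. This trunk has $O(m+d\log m)=O(m)$ nodes, and $D(S)\le d\log_2m$.

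For the lower bound, call a coin *low* if its mean is $1/2-3\varepsilon$, and let all other coins be fair. Under the distribution $P$, each row has one low coin, in an independent uniformly random column. The distribution $P_i$ is the same, except that row $i$ has no low coin. The values are $1/2-3\varepsilon$ and $1/2$, so an estimator distinguishes $P$ from each $P_i$ with probability at least $2/3$.

Suppose it takes at most $T$ samples. Under $P$, some row $i$ receives at most $T/d$ samples in expectation. Modify the estimator so that it stops and answers "$1/2$" rather than take more than $Q=6T/d$ samples from row $i$. By Markov's inequality, it now answers "$1/2$" with probability at most $1/3+1/6$ under $P$. Under $P_i$, it does so with probability at least $2/3$. So the two transcript distributions have total variation distance at least $1/6$.

Treat the low columns of the other rows as part of the transcript. Let $N_j$ be the number of samples of coin $(i,j)$. The divergence from $P_i$ to $P$ conditioned on coin $(i,j)$ being low is
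$$\mathbb E_{P_i}[N_j]\cdot\Big(-\tfrac12\log(1-36\varepsilon^2)\Big)\le36\varepsilon^2\,\mathbb E_{P_i}[N_j].$$
Averaging over $j$ and using convexity, the divergence from $P_i$ to $P$ is at most $36\varepsilon^2Q/m$. By Pinsker's inequality, it is at least $1/18$. Hence $T=\Omega(dm/\varepsilon^2)$.

For the class without nature, replace each coin by a terminal node whose payoff is its mean. The two transcripts then agree unless the low entry of row $i$ is queried. So their total variation distance is at most $Q/m$, and $T\ge dm/36$. ∎

### A.8 Proposition 5.2

Consider the following perfect-information game.

- At the root, P1 chooses *out*, which pays $1/2$, or *in*. After *in*, P2 chooses *left* or *right*.
- *Left* leads through $n$ forced moves, with bounds $[1/4,1]$, to payoff $1/4$.
- After *right*, P1 chooses a chain or a maze. The chain leads through $n$ forced moves, with bounds $[0,3/4]$, to payoff $3/4$. The maze is an infinite binary tree of P1 moves, in which each node also has an exit. All plays in the maze pay $0$.

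All other nonterminal bounds are $[0,1]$.

Let $S$ expand everything except the maze. It has $O(n)$ nodes and proves that $u^*=1/2$. A P1 restriction that allows *out* has $\alpha^*_{S|R}=1/2$, and any other has $\beta^*_{S|R}=1/4$. A P2 restriction that allows *left* has $\beta^*_{S|R}=1/2$, and any other has $\alpha^*_{S|R}=3/4$. So the game is decisive as claimed.

Until one of the two paths of forced moves is fully expanded, P1's subgame-perfect optimistic strategy plays *in*, enters the maze, and never exits. P2's plays *right*, whose lower value $0$ is less than $1/4$. So optimistic play expands neither path, and it never finds a certificate. If a shallowest leaf is also expanded in each iteration, then neither path is finished before all maze nodes of depth less than $n$ are expanded. There are $2^{\Omega(n)}$ of these. ∎
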